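\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb,latexsym,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def \RR{\mathbb{R}}
\def \SSS{\mathcal{S}}
\def \e{\varepsilon}

\begin{document}

\title[All solutions of the mapping problem]{All solutions of Sheil-Small's mapping problem for polygonal domains of finite connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bshouty, Lundberg and Weitsman proved that the inside of a Jordan polygon is the univalent image of the disk under the Poisson integral of a step function. We extend this to polygonal domains with holes, and we parametrize all solutions with one step per side by a convex set. We also show that if a circle domain admits any univalent harmonic mapping onto a polygonal domain, then it admits one with step function boundary values.
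\end{abstract}
\maketitle

\section{Introduction}

A \emph{step mapping} is a bounded complex harmonic function whose boundary values form a step function. Sheil-Small \cite{SS} studied these mappings in the unit disk $U$, and asked whether the inside of every Jordan polygon is the univalent image of one. For convex polygons, the Rad\'o--Kneser--Choquet theorem (see \cite{Duren}) says that every placement of the jumps will do. Bshouty, Lundberg and Weitsman \cite{BLW} settled the general case by attaching the ears of the polygon one at a time, each on a very short arc. Later, Weitsman \cite{W} showed that univalent harmonic mappings of $U$ can be approximated by univalent step mappings. Uniqueness for a prescribed dilatation is studied in \cite{HRW}. For multiply connected domains, Duren and Hengartner \cite{DH} and Lyzzaik \cite{Ly} constructed univalent harmonic mappings onto punctured convex domains.

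In this paper a \emph{polygonal domain} is a bounded domain $D$ whose boundary consists of $m+1$ disjoint Jordan polygons. It has $n$ vertices in all, each with interior angle different from $\pi$. Of these, $r$ are \emph{reflex}, that is, have angle greater than $\pi$. A \emph{circle domain} is a domain on the sphere bounded by finitely many disjoint circles. Univalent mappings are understood to preserve orientation.

\medskip
\noindent{\bf The general mapping problem.} {\it Is every polygonal domain the univalent image of a circle domain under a step mapping? If so, what are all the solutions, and which circle domains occur?}
\medskip

A univalent step mapping onto $D$ needs at least one jump for each side (Lemma \ref{lem:bv}). Let $\SSS(D)$ be the set of univalent step mappings $f:\Omega\to D$ onto $D$ with exactly $n$ jumps, where $\Omega$ is any circle domain, modulo M\"obius changes of variable. Convergence in $\SSS(D)$ means convergence of the circles and jump points of suitable representatives.

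\begin{thm}\label{thm:all}
For every polygonal domain $D$ the set $\SSS(D)$ is nonempty. The map $\Phi$ defined in Section 2 is a homeomorphism of $\SSS(D)$ onto a closed convex set $K\subset\RR^{n+3m-3}$ with nonempty interior. If $D$ is convex, $K$ is the whole space. Otherwise $K$ is homeomorphic to a closed half-space.
\end{thm}

For a Jordan polygon $[c_1,\dots,c_n,c_1]$ the map $\Phi$ is elementary. Let $0=t_0<\dots<t_n=2\pi$, let $f(e^{it})=c_k$ on $(t_{k-1},t_k)$, and put $\zeta_k=e^{it_k}$ and $e_k=c_{k+1}-c_k$. Then $\Phi(f)$ is the vector
\begin{equation}\label{eq:Phi}
\Big(\frac1\pi\sum_{j\ne k}\im(e_k\ol{e_j})\log|\zeta_k-\zeta_j|\Big)_{k=1}^n,
\end{equation}
whose entries sum to zero, taken modulo the vectors $(\re(\ol q e_k))_k$, $q\in\mathbb C$. The set of all $(t_1,\dots,t_{n-1})$ for which $f$ is univalent, shown in \cite{BLW} to be nonempty, is therefore homeomorphic to $\RR^2\times K$. In particular it is contractible.

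When $m\geq1$ the circle domain cannot be prescribed freely, since bounds of Nitsche type may rule out univalent harmonic mappings altogether (see \cite{KovO}). The next theorem says that step boundary values create no further obstruction.

\begin{thm}\label{thm:given}
Let $f$ be a univalent harmonic mapping of a circle domain $\Omega$ onto a polygonal domain $D$. Then:
\begin{enumerate}
\item[(a)] $f$ is a locally uniform limit of univalent step mappings of $\Omega$ onto $D$;
\item[(b)] there is a univalent step mapping of $\Omega$ onto $D$ which has at most $n+2r$ jumps and matches the boundary components as $f$ does.
\end{enumerate}
\end{thm}

In particular, one may always take the circle domain conformally equivalent to $D$. In (a) the connectivity is arbitrary, and both the domain and the image stay fixed. The term $2r$ in (b) has the correct order.

\begin{thm}\label{thm:extra}
For every odd $m\ge5$ there are $\Omega$, $D$ and a conformal $f$ as in Theorem \ref{thm:given}, with $r=3m$, such that every univalent step mapping of $\Omega$ onto $D$ matching the boundary components as $f$ does has at least $n+(r-9)/6$ jumps.
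\end{thm}

We do not determine the best coefficient of $r$ between $1/6$ and $2$.

The proof of Theorem \ref{thm:all} uses the classical correspondence between harmonic mappings and the equation $\det D^2\varphi=1$, which goes back to J\"orgens \cite{J}. For \emph{convex} polygons the theorem is essentially known from the theory of dimers. There (\ref{eq:Phi}) gives the positions of the tentacles of an amoeba, used as coordinates for Harnack curves by Kenyon and Okounkov \cite{KO} and Olarte \cite{O}, and $\varphi$ is the surface tension (see \cite{ADPZ}). The idea that a subsolution can replace convexity of the domain comes from Guan and Spruck \cite{GS}. Multivalued solutions were studied by Caffarelli and Li \cite{CL}.

The three theorems are proved in Sections 2, 3 and 4.

\section{The set of all solutions (proof of Theorem \ref{thm:all})}

Boundaries are oriented with the domain on the left, and $\ip zw=\re(\ol zw)$. We write $f=h+\ol g$, where the analytic functions $h$ and $g$ may have additive periods. If $f$ is univalent, then $|g'|<|h'|$ by Lewy's theorem \cite{Duren}. A \emph{half-plane coordinate} at $s\in\partial\Omega$ is a M\"obius transformation taking $s$ to $0$, its circle to the real axis, and $\Omega$ into the upper half-plane.

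Call a function $F$ on $\partial\Omega$ \emph{admissible} if the circles are matched bijectively with the polygons of $\partial D$, and on each circle $F=\gamma\circ\sigma$. Here $\gamma$ is the periodic arclength parametrization of the corresponding polygon, of length $L$, and $\sigma$ is nondecreasing with $\sigma(s+2\pi)=\sigma(s)+L$. We also require that no interval $(\sigma(s-),\sigma(s+))$ contain the parameter of a vertex. The following lemma is a variant of a result of Hengartner and Schober \cite{HS}.

\begin{lemma}\label{lem:bv}
A univalent harmonic mapping $f$ of $\Omega$ onto $D$ is the harmonic extension of an admissible function.
\end{lemma}

\begin{proof}
Being a homeomorphism, $f$ matches the boundary components. Being bounded, it has radial limits $F(s)\in\partial D$ almost everywhere and is the harmonic extension of $F$. Take a thin annulus along one circle, and lift it and its image to their universal covers, which are strips. The images of radial segments on which $f$ has a limit become disjoint crosscuts, so their endpoints are ordered. This gives $\sigma$.

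If $\sigma(s-)<x<\sigma(s+)$, then $\gamma(x)$ lies on the boundary of the image of every thin sector about $s$. Hence it is a cluster value of $f$ at $s$. But the cluster set at $s$ of the harmonic extension of $F$ is the segment $[F(s-),F(s+)]$. So $\gamma$ is straight on $(\sigma(s-),\sigma(s+))$.
\end{proof}

Thus the members of $\SSS(D)$ are the univalent step mappings onto $D$ whose boundary values are vertices.

We now attach a potential to a univalent harmonic mapping $f$. Put $p=h-\ol g$ and $a=g'/h'$. Then $df=(I+S)\,dh$ and $dp=(I-S)\,dh$, where $S\xi=\ol{a\xi}$ is a real symmetric map with eigenvalues $\pm|a|$. The derivative $(I-S)(I+S)^{-1}$ of $p\circ f^{-1}$ is therefore symmetric and positive definite, with determinant one. Hence there is a locally convex function $\varphi$ on the universal cover of $D$, unique up to an affine function, with
\begin{equation}\label{eq:pot}
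\nabla\varphi=p\circ f^{-1},\qquad \det D^2\varphi=1,\qquad w+\nabla\varphi(w)=2h(f^{-1}(w)).
\end{equation}
We call $\varphi$ the \emph{potential} of $f$. Continuing it around the $j$th hole adds an affine function $\ell_j$.

Fix a point $o_j$ inside the $j$th hole. For $\ell=(\ell_1,\dots,\ell_m)$ with $\ell_j(w)=\re(\alpha_jw+\alpha_j')$ and $\alpha_j'$ real, define the harmonic function
$$\chi_\ell(w)=\sum_{j=1}^m\re\frac{(\alpha_jw+\alpha_j')\log(w-o_j)}{2\pi i}.$$
A function on the universal cover of $\ol D$, or on its boundary, \emph{has periods} $\ell$ if its difference from $\chi_\ell$ is single-valued. Consider the continuous boundary functions $b$ which have periods and are affine on each side. Such a function is given by $\ell$ and by the values of $b-\chi_\ell$ at the $n$ vertices. Modulo affine functions, they form a vector space $V$ of dimension $n+3m-3$. We use the same letter for an element of $V$ and for a representative.

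A \emph{subsolution} is a continuous function $\psi$ on $\ol D$, with periods, such that
\begin{equation}\label{eq:sub}
\tr(AD^2\psi)\ge2\quad\text{for all symmetric }A>0\text{ with }\det A=1,
\end{equation}
in the sense of distributions in $D$. A \emph{solution} is a subsolution which is smooth in $D$ and has $\det D^2\psi=1$. We use the same terms on subdomains. For smooth $\psi$, (\ref{eq:sub}) means that $D^2\psi>0$ and $\det D^2\psi\ge1$. For each $A$, it says that $\psi$ minus a quadratic is subharmonic in suitable linear coordinates. Thus subsolutions are locally convex, and they are preserved by convex combinations, finite maxima (for equal periods) and uniform limits. Define
$$K=\{b\in V:\ b\text{ is the boundary function of a subsolution}\}.$$

\medskip\noindent{\bf Claim 1:} $K$ is convex and closed. Each $b\in K$ is the boundary function of exactly one solution $\varphi_b$, and $\varphi_b-\chi_\ell$ depends continuously on $b$ in the uniform norm.

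\medskip\noindent{\bf Claim 2:} In suitable linear coordinates, $K$ contains a translate of the positive orthant. Moreover, $K=V$ if and only if $D$ is convex.

\medskip\noindent{\bf Claim 3:} The potential of $f\in\SSS(D)$ is a solution whose boundary function defines an element $\Phi(f)$ of $V$. The map $\Phi$ is continuous, and for $m=0$ it is given by (\ref{eq:Phi}).

\medskip\noindent{\bf Claim 4:} For $b\in K$, the function $\varphi_b$ is the potential of a member of $\SSS(D)$, which depends continuously on $b$.
\medskip

We first deduce the theorem. If $\Phi(f_1)=\Phi(f_2)$, the two potentials agree by Claim 1. The last formula in (\ref{eq:pot}) then shows that $f_2^{-1}\circ f_1$ is conformal. A conformal mapping between finitely connected circle domains is M\"obius, so $\Phi$ is injective. By Claims 3 and 4 it is a homeomorphism onto $K$.

By Claim 2, the cone of directions of rays contained in $K$ has an interior vector $e$. Every line parallel to $e$ meets $K$. If one of them lies in $K$, the cone also contains $-e$, so it is all of $V$. Thus either $K=V$, or $K$ is the region above the graph of a finite convex function. In the second case it is homeomorphic to a closed half-space.

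To prove the claims we need one standard result: Alexandrov's existence theorem, combined with interior regularity in two dimensions \cite[Chapters 2 and 3]{Fig}.

\medskip\noindent{\bf Lemma A.} {\it A continuous function on a circle extends to a continuous convex function on the closed disk which is smooth inside and satisfies $\det D^2v=1$ there.}

\begin{proof}[Proof of Claim 1]
We begin with the comparison principle: if $\psi$ is a subsolution, $\varphi$ is a solution, and $\psi-\varphi$ is single-valued, then $\psi-\varphi$ attains its maximum on the boundary. Otherwise $\psi-\varphi+\e|w|^2$ has an interior maximum at some $w_0$ for small $\e>0$. But for $A=D^2\varphi(w_0)^{-1}$, applying $\tr(AD^2\,\cdot\,)$ to this function gives a strictly positive result near $w_0$, which is impossible. Uniqueness follows.

Let $\psi$ be a subsolution with boundary function $b$ and periods $\ell$. Let $\varphi$ be the supremum of all subsolutions with periods $\ell$ and boundary values at most $b$. Let $H$ be the harmonic function with periods $\ell$ and boundary function $b$. Then $\psi\le\varphi\le H$. Since $\varphi$ is also locally convex, it is continuous on $\ol D$ with boundary function $b$. By Dini's theorem it is a uniform limit of finite maxima of subsolutions, so it is a subsolution.

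On a closed disk in $D$, let $v$ be the function given by Lemma A with the boundary values of $\varphi$. Then $v\ge\varphi$ by comparison. By the gluing lemma for subharmonic functions, replacing $\varphi$ by $v$ on this disk gives a subsolution. Hence $v=\varphi$, and $\varphi$ is a solution.

Convexity of $K$ is immediate from (\ref{eq:sub}). Now let $b,b'\in K$ have representatives at distance $\e$, with periods $\ell,\ell'$. For constants $C_1,C_2$ depending only on $D$ and the chosen norm,
$$\varphi_b+\chi_{\ell'-\ell}+C_1\e|w|^2-C_2\e$$
is a subsolution with periods $\ell'$ and boundary values at most $b'$. So it lies below $\varphi_{b'}$. By symmetry,
$$|(\varphi_b-\chi_\ell)-(\varphi_{b'}-\chi_{\ell'})|\le C\e .$$
This proves continuity. It also shows that $K$ is closed, since uniform limits of subsolutions are subsolutions.
\end{proof}

\begin{proof}[Proof of Claim 2]
Let $\lambda_1,\lambda_2,\lambda_3$ be barycentric coordinates on a triangle. In the variables $\lambda_1,\lambda_2$, the function $-\sqrt{\lambda_1\lambda_2\lambda_3}$ has a positive definite Hessian with determinant $\frac14\sum1/\lambda_i$. So a large multiple of it is a subsolution on the triangle.

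Given a convex polygon $P$, choose for each vertex a triangle containing $P$ and having the same corner at that vertex. The maximum of the corresponding functions is a subsolution $v_P$ on $P$ with
\begin{equation}\label{eq:vP}
v_P=0\text{ on }\partial P,\qquad -C|w-c|\le v_P(w)\le0\text{ for each vertex }c\text{ of }P.
\end{equation}

Triangulate $D$ without adding vertices. By Euler's formula there are $n+3m-3$ diagonals. Each $b\in V$ extends to a function $\Lambda$ with the same periods which is affine on each triangle. The jumps of the normal derivative of $\Lambda$ across the diagonals are linear functions of $b$, and they all vanish only when $b$ is affine. Hence they are coordinates on $V$. We show that $b\in K$ when all of them exceed a constant depending only on the triangulation.

Let $\eta>0$ be less than half of every angle of the triangulation. For each triangle $T$, form $T'$ by attaching an isosceles triangle with base angles $\eta$ to each side of $T$ which is a diagonal. Then $T'$ is convex, and each attached piece lies in a neighboring triangle. Work on the universal cover, let $\Lambda_T$ be the affine function which equals $\Lambda$ on $T$, and put
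$$\psi(w)=\max\{\Lambda_T(w)+v_{T'}(w):\ w\in T'\}.$$
A point $w$ of $\partial T'$ in $D$ lies inside a neighbor $T_1$ of $T$, on a leg issuing from a common vertex $c$. If $\lambda$ is the jump across the common diagonal, then by (\ref{eq:vP})
$$\Lambda_T(w)+v_{T'}(w)=\Lambda_{T_1}(w)-\lambda|w-c|\sin\eta<\Lambda_{T_1}(w)+v_{T_1'}(w),$$
provided that $\lambda\sin\eta>C$. So near each point of $D$, the function $\psi$ is a maximum of finitely many subsolutions defined in a full neighborhood of that point. It is continuous on $\ol D$ with boundary function $b$. Thus $b\in K$.

If $D$ is convex, every $b$ extends to a continuous convex function, namely its convex envelope. Adding $v_D$ shows that $b\in K$. If $D$ is not convex, it has a reflex vertex $c$. A subsolution with boundary function $0$ would be negative in $D$. By continuity it would also be convex on a short segment centered at $c$ and otherwise contained in $D$. This is impossible, so $0\notin K$.
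\end{proof}

\begin{proof}[Proof of Claim 3]
By reflection, $f$ and $p$ extend smoothly across each open arc on which $f$ is constant. Since $d(\varphi\circ f)=\ip p{df}$, so does $\varphi\circ f$, and it is constant on that arc.

At a jump from $c$ to $c'=c+e$, use a half-plane coordinate $z$. Then
$$f=c'-\frac e\pi\arg z+f_1,\qquad p=\frac{ie}\pi\log|z|+p_1,$$
with $f_1,p_1$ smooth near $0$. Put $q=p_1(0)$. Since $\ip{ie}e=0$, the differential of $\varphi\circ f-\ip qf$ is
$$\Big\langle\frac{ie}\pi\log|z|,df_1\Big\rangle+\ip{p_1-q}{df}=O\Big(\log\frac1{|z|}\Big)|dz|.$$
So this function has a limit at $0$. It follows that $\varphi$ is continuous on $\ol D$ and affine on $[c,c']$, with
$$\varphi(c')-\varphi(c)=\ip qe=\lim_{z\to0}\ip{p(z)}{e}.$$
In the disk we may take $p=\frac i\pi\sum e_j\log|z-\zeta_j|$, and these increments are the entries of (\ref{eq:Phi}).

The periods and vertex values of $\varphi$ are obtained by integrating $dp$ and $\ip p{df}$ along closed paths and along paths ending in the open arcs. Hence they depend continuously on the circles and the jump points.
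\end{proof}

\begin{proof}[Proof of Claim 4]
Write $\varphi=\varphi_b$ and $M=D^2\varphi$. The branches of $Z=w+\nabla\varphi(w)$ are local diffeomorphisms which differ by constants. They make $D$ into a Riemann surface $X$. The derivative of $w-\nabla\varphi$ with respect to $Z$ is $(I-M)(I+M)^{-1}$. This matrix is symmetric, and it has trace zero because $\det M=1$. So $w-\nabla\varphi=\ol G$ with $G$ analytic on $X$, and $w=(Z+\ol G)/2$ is harmonic.

By Koebe's theorem, $X$ is conformally equivalent to a domain $\Omega$ bounded by circles and points. We obtain a univalent harmonic mapping $f$ of $\Omega$ onto $D$ with potential $\varphi$. No boundary component of $\Omega$ is a point, since $f$ would have a limit there, whereas its cluster set is a whole polygon.

We next show that $|\nabla\varphi(w)|\to\infty$ as $w$ tends to an interior point of a side. Take the point to be $0$ and the side to be real, with $D$ locally above it. Subtract an affine function so that $\varphi=0$ on the side, and suppose that $\nabla\varphi$ stays bounded along a sequence tending to $0$. Then $\varphi$ has a supporting plane at $0$ on a small half-disk. Its directional derivative at $0$ is thus finite and sublinear, and it vanishes in the directions $\pm1$. So it equals $\kappa\im w$ for some real $\kappa$. Subtracting this, we have $\varphi\ge0$ and $\varphi(iy)=o(y)$.

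Fix a small $\rho>0$. By convexity, $\varphi\le\varphi(iy)$ on the triangle with vertices $\pm\rho$ and $iy$. This triangle contains an ellipse whose area $\mathcal A$ is a fixed multiple of $y$. The quadratic solution vanishing on the ellipse equals $-\mathcal A/2\pi$ at the center. By comparison, $\varphi\le o(y)-\mathcal A/2\pi<0$ at the center for small $y$, a contradiction.

Now $\re(h+g)$ and $\im(h-g)$ are bounded. By Fatou's theorem, $p=\nabla\varphi\circ f$ has finite radial limits almost everywhere. Hence almost every radial limit of $f$ is a vertex, and $f\in\SSS(D)$ by Lemma \ref{lem:bv}.

Finally, let $b_j\to b$ in $K$, with mappings $f_j:\Omega_j\to D$. By Claim 1 and convexity, the charts $Z_j$ converge locally uniformly to $Z$. They satisfy $|Z_j(w)-Z_j(w')|\ge|w-w'|$ on each disk in $D$. Fix $w_0\in D$, and move $\Omega_j$ by a M\"obius transformation so that
$$\Psi_j:=f_j^{-1}=(Z_j-Z_j(w_0))^{-1}+o(1)\quad\text{as }w\to w_0.$$
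By the one-quarter theorem, the $\Psi_j$ are uniformly bounded outside each neighborhood of $w_0$, and the disks complementary to $\Omega_j$ stay in a bounded set. Along a subsequence, $\Psi_j$ converges to a conformal mapping $\Psi$ of $X$, and these disks converge to closed disks or points. The limit sets avoid $\Psi(D)$, and they are separated from one another by images of Jordan curves in $D$. Their complement $\Omega_\infty$ is therefore a domain containing $\Psi(D)$.

Along a further subsequence, $f_j$ converges locally uniformly in $\Omega_\infty$ to a harmonic function $f_\infty$ with $f_\infty\circ\Psi=\mathrm{id}$. By Hurwitz's theorem for $h_j'$ and the maximum principle for the limit of $g_j'/h_j'$, the Jacobian of $f_\infty$ is positive throughout $\Omega_\infty$. So each value of $f_\infty$ is taken by $f_j$ for large $j$, and lies in $D$. The open set $\Psi(D)$ is then the fixed point set of $\Psi\circ f_\infty$, so it is all of $\Omega_\infty$.

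Thus $f_\infty$ represents the mapping constructed above from $b$, and in particular no disk degenerates. Any limit of the jump points gives a step function with harmonic extension $f_\infty$, so the jump points converge too. Since the argument applies to every subsequence, continuity follows.
\end{proof}

\section{Mappings of a prescribed domain (proof of Theorem \ref{thm:given})}

The plan is to express univalence by linear inequalities on the boundary, and then to discretize the boundary function without violating them. We may assume that $\Omega$ is bounded.

Let $F$ be admissible, with harmonic extension $f$. For each vertex $c$, the points $s$ with $c\in[F(s-),F(s+)]$ form a closed arc or a point $I_c$. Choose a \emph{dividing point} $s_c\in I_c$. For a side $E=[c,c']$ with unit tangent $\tau_E$, let $J_E$ be the closed arc from $s_c$ to $s_{c'}$, which may be a point. Then
$$dF=\sum_E\tau_E\,d\mu_E,$$
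where $\mu_E$ is a positive measure on $J_E$ whose mass is the length of $E$, and no two of these measures share an atom. Conversely, any such system of measures defines an admissible function.

Put $u_E(w)=\ip{i\tau_E}{w-c}$. The harmonic function $u_E\circ f$ vanishes in the interior of $J_E$, so its inner normal derivative $N_E$ is real analytic there. The inequalities we use are
\begin{equation}\label{eq:N}
N_E\ge0\quad\text{in the interior of }J_E,\text{ for every side }E.
\end{equation}

Consider an arc on which $F$ has a constant value $c$. Let $E$ and $E'$ be the sides entering and leaving $c$, and let $\theta$ be the interior angle. If $c$ is not a vertex, take $E=E'$ and $\theta=\pi$. Write the inner normal derivative of $f$ as $W=|W|e^{i\beta}\tau_{E'}$, and let $T$ be the unit tangent to $\partial\Omega$. Since the tangential derivative of $f$ vanishes, we have on this arc
\begin{equation}\label{eq:W}
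\begin{gathered}
W=2ih'T,\qquad \ol W=2ig'T,\\
N_E=|W|\sin(\theta-\beta),\qquad N_{E'}=|W|\sin\beta .
\end{gathered}
\end{equation}
The zeros of $W$ are isolated. If $F$ is a step function, $h'$ and $g'$ are meromorphic on $\ol\Omega$ with simple poles at the jumps. In that case, modulo $2\pi$, the angle $\beta$ tends to $\theta$ at the beginning of each maximal arc of constancy and to $0$ at its end.

\begin{lemma}\label{lem:nec}
If $f$ maps $\Omega$ univalently onto $D$, the dividing points can be chosen so that (\ref{eq:N}) holds. If $F$ is a step function, each $s_c$ can be taken in the interior of $I_c$.
\end{lemma}

\begin{proof}
Suppose that $s$ is interior to $J_E$ and its cluster set contains no reflex vertex. Then $u_E\circ f>0$ near $s$, so $N_E(s)\ge0$. By continuity, it remains only to treat the interior of $I_c$ for reflex $c$. There $W$ points into the closed interior sector at $c$, so we may take $0\le\beta\le\theta$.

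We assert that $\beta$ is nonincreasing. Let $s_1<s_2$ be interior points of $I_c$ with $W\ne0$. Join them by a crosscut which is normal to $\partial\Omega$ and cuts off a simply connected piece along $[s_1,s_2]$. The image of this piece is a Jordan domain in $D$. Its positively oriented boundary leaves $c$ along the ray of direction $W(s_2)$ and returns along the ray of direction $W(s_1)$. If $\beta(s_2)>\beta(s_1)$, this domain would meet the exterior sector at $c$, which is impossible.

Now choose $s_c$ so that $\beta\ge\theta/2$ before it and $\beta\le\theta/2$ after it. Since $\theta/2<\pi$, (\ref{eq:W}) gives (\ref{eq:N}). For a step function this point is interior to $I_c$, because $\beta$ runs from $\theta$ to $0$. At the other vertices $s_c$ is arbitrary.
\end{proof}

For the converse we count the zeros of $h'$, as in \cite{SS} and \cite{BLW}. See \cite{AN} for a related boundary criterion for smooth data.

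\begin{lemma}\label{lem:suf}
If an admissible step function $F$ satisfies (\ref{eq:N}), then $f$ maps $\Omega$ univalently onto $D$. If, in addition, each $s_c$ is interior to $I_c$, then $N_E>0$ on $J_E$, except possibly for simple zeros at dividing points of reflex vertices.
\end{lemma}

\begin{proof}
Take a maximal arc of constancy. By (\ref{eq:N}) and (\ref{eq:W}), we may choose $\beta\in[\theta-\pi,\theta]$ on its part in $J_E$, and $\beta\in[0,\pi]$ on its part in $J_{E'}$. Since $0<\theta<2\pi$, this determination starts at $\theta$ and ends at $0$, even if one of the two parts is empty. It is continuous except possibly at the dividing point and the zeros of $W$.

At such a point, let $k\ge0$ be the order of vanishing of $W$ and let $\omega$ be the jump of $\beta$. Then $|\omega|<2\pi$ and $\omega\equiv k\pi\pmod{2\pi}$, so $\omega+k\pi\ge0$.

Let $\nu$ be the number of jumps of $F$ and $n_0$ the number of zeros of $h'$ in $\Omega$. Apply the argument principle to $h'=W/(2iT)$, indenting $\partial\Omega$ at zeros and poles. Each pole contributes $\pi$ and each boundary zero contributes $-k\pi$. The tangent $T$ turns by $2\pi(1-m)$. The total turning of $\partial D$ is the same, so $\sum(\pi-\theta)=2\pi(1-m)$, the sum being over the $\nu$ arcs. Therefore
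\begin{equation}\label{eq:count}
2\pi n_0=-\sum\theta-\sum(\omega+k\pi)+\pi\nu-2\pi(1-m)=-\sum(\omega+k\pi).
\end{equation}
Hence $n_0=0$.

By (\ref{eq:W}), $a=g'/h'$ equals $\ol W/W$ on the boundary. So $a$ is analytic on $\ol\Omega$ and has modulus one on $\partial\Omega$. It is not constant, since otherwise every $\theta$ would be a multiple of $\pi$. Thus $|a|<1$ in $\Omega$, and $f$ has positive Jacobian. The number of preimages of a point $w\notin\partial D$ is then the winding number of $\partial D$ about $w$. Since $f$ is open, it maps $\Omega$ bijectively onto $D$.

For the second assertion, (\ref{eq:count}) gives $\omega=-k\pi$ at each point. So every zero of $W$ is simple, and $\beta$ drops there by $\pi$. By Hopf's lemma, $\arg a$ has a positive derivative along all of $\partial\Omega$. So $\beta'<0$, and this also holds for the one-sided derivatives at jumps of $F$. In particular $0<\beta<\theta$ on each open arc.

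Suppose that $N_E$ vanishes at a point of such an arc in $J_E$. Then either $\beta=\theta-\pi$ or $W=0$ there. In both cases $0<\beta<\theta-\pi$ just afterwards. Thus $c$ is reflex, and by (\ref{eq:N}) the point is $s_c$. In the first case the zero is simple because $\beta'<0$. In the second it is simple because $W$ has a simple zero and $0<\theta-\beta(s_c-)<\pi$. The same reasoning applies to $N_{E'}$. Finally, at a jump of $F$, the function $W$ has a simple pole and the sine in (\ref{eq:W}) has a simple zero. So $N_E\ne0$ there.
\end{proof}

The discretization uses Richter's theorem \cite[Theorem 1.24]{Sch}.

\medskip\noindent{\bf Lemma B.} {\it Given a finite positive measure on a measurable space $Y$ and finitely many integrable real functions, there is a finite positive combination of point masses in $Y$ which gives each of these functions the same integral.}
\medskip

Now let $f$ be as in Theorem \ref{thm:given}, with dividing points chosen by Lemma \ref{lem:nec}. We consider admissible functions $F_k$ with the same dividing points, with measures $\mu_E^k$ and normal derivatives $N_E^k$. A \emph{moment condition} is an equation
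$$\sum_E\int\kappa_E\,d\mu_E^k=\sum_E\int\kappa_E\,d\mu_E,\qquad\kappa_E\in L^1(\mu_E).$$

\medskip\noindent{\bf Claim 5:} Let $s\in J_E$ be other than the terminal point. There are an arc $(s,s')\subset J_E$ and finitely many moment conditions with the following property. If the $F_k$ satisfy these conditions and tend to $F$ almost everywhere, then $N_E^k>0$ on $(s,s')$ for large $k$. The same holds on the left of any point of $J_E$ other than the initial point.
\medskip

Assume the claim for now. By compactness, finitely many of these arcs cover all but finitely many points of the sets $J_E$. This leaves us with finitely many moment conditions. Split each $J_E$ into its endpoints and finitely many intervals of length less than $1/k$. On each piece, apply Lemma B to $\mu_E$, the constant $1$, and all the functions $\kappa_E$.

The resulting measures $\mu_E^k$ have finite support, and they charge an endpoint only if $\mu_E$ does. So they define admissible step functions $F_k$. These satisfy the moment conditions and tend to $F$ boundedly almost everywhere. For large $k$ they satisfy (\ref{eq:N}), and Lemma \ref{lem:suf} gives part (a).

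\begin{proof}[Proof of Claim 5]
By symmetry we treat the right side. Use a half-plane coordinate at $s$. This only multiplies normal derivatives by a positive factor. Put $v=u_E\circ F$ and $v_k=u_E\circ F_k$, and choose $\delta$ small. These functions vanish on $(0,\delta)$. On $(-\delta,0)$ there are three possibilities, where $E^-$ is the side preceding $E$.
\begin{enumerate}
\item[(i)] The point $s$ is interior to $J_E$. Then $v=v_k=0$.
\item[(ii)] The point $s$ is the initial point of $J_E$, and $J_{E^-}$ is not a point. Then $v(t)=C\mu_{E^-}((t,0])$ and $v_k(t)=C\mu^k_{E^-}((t,0])$, with the same real constant $C$.
\item[(iii)] The point $s$ is the initial point of $J_E$, and $J_{E^-}$ is a point. Then $v(0-)\ne0$. By monotonicity, $v$ and the $v_k$ for large $k$ are bounded away from zero, with the same sign.
\end{enumerate}
In every case $v$ and the $v_k$ for large $k$ have one common sign on $(-\delta,0)$.

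Subtract from $u_E\circ f$ the half-plane Poisson integral of $v1_{(-\delta,0)}$. The difference vanishes on $(-\delta,\delta)$, so its normal derivative $A$ is analytic near $0$. For $N=N_E$ and small $x>0$,
\begin{equation}\label{eq:Nj}
N^{(j)}(x)=A^{(j)}(x)+\frac{(-1)^j(j+1)!}{\pi}\int_{-\delta}^0\frac{v(t)\,dt}{(x-t)^{j+2}}.
\end{equation}
The same formula holds for $F_k$, and $A_k\to A$ uniformly near $0$ with all derivatives. Put
$$M_j=\int_{-\delta}^0|v(t)|\,|t|^{-j-2}\,dt\in[0,\infty].$$
By monotone convergence, each limit $N^{(j)}(0+)$ exists in $[-\infty,\infty]$.

These limits cannot all vanish. If they did, Cauchy's estimates for $A$ would give $M_j\le C_0^{\,j+1}$ for some $C_0$, so that $v=0$ near $0$. Then $N$ would be analytic at $0$, and hence identically zero nearby. This would force $u_E\circ f\equiv0$. Let $q$ be the first index with $N^{(q)}(0+)\ne0$. Since $N\ge0$, this limit is positive.

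For every $j\le q$ with $M_j<\infty$, we require $F_k$ to have the same $A^{(j)}(0)$ and $M_j$ as $F$. By Fubini's theorem these are moment conditions. Indeed, $A^{(j)}(0)$ is the integral of $v$ over $\partial\Omega$ against a bounded kernel. For $M_j$, use the formula in (ii); case (i) is trivial, and in case (iii) no $M_j$ is finite. As $M_j<\infty$ for $j<q$, the first $q$ limits $(N_E^k)^{(j)}(0+)$, $0\le j<q$, vanish. It therefore suffices to show that $(N_E^k)^{(q)}>0$ on a fixed interval $(0,\delta')$ for large $k$.

Suppose first that the last term of (\ref{eq:Nj}) is nonnegative for $j=q$. Restrict the integral to $(-\delta,-\eta)$, with $\eta>0$ so small that the right side is still positive at $x=0$. It is then positive on some $[0,\delta']$. The corresponding truncated expressions for $F_k$ converge to it uniformly, and they are lower bounds for $(N_E^k)^{(q)}$.

If that term is negative, then $M_q<\infty$, because $N^{(q)}(0+)>0$. So $M_q$ is preserved, and
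$$(N_E^k)^{(q)}(x)\ge A_k^{(q)}(x)-\frac{(q+1)!}\pi M_q.$$
The right side converges uniformly near $0$ to a continuous function whose value at $0$ is $N^{(q)}(0+)>0$.
\end{proof}

We turn to part (b). Consider the univalent step mappings of $\Omega$ onto $D$ which match the boundary components as $f$ does. By (a) they exist. Take one with the least number $\nu$ of jumps, and choose dividing points interior to the arcs $I_c$ by Lemma \ref{lem:nec}.

Keep the jump points fixed and vary the $\nu$ masses. Preserving the total mass on each side imposes $n$ real linear conditions. Preserving $W(s_c)$ at each reflex vertex imposes $2r$ more. If $\nu>n+2r$, there is thus a nonconstant affine family $F_t$, $0\le t\le t_1$, which starts at our function and satisfies these conditions. We let $t_1$ be the first time at which a mass vanishes.

The set of $t$ for which $F_t$ satisfies (\ref{eq:N}) is closed and contains $0$. It is also open in $[0,t_1]$. Indeed, by Lemma \ref{lem:suf} the only zeros of $N_E$ on $J_E$ are simple zeros at endpoints where the value of $N_E$ is being preserved. So $F_{t_1}$ satisfies (\ref{eq:N}), and its extension maps $\Omega$ univalently onto $D$. It has fewer than $\nu$ jumps, a contradiction. This proves (b).

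\section{The need for extra jumps (proof of Theorem \ref{thm:extra})}

Write $m=2\nu-1$, and let $R$ map $U$ conformally onto the inside $\Delta$ of a triangle. Let $\mathcal F$ be the family of Poisson integrals of step functions with at most $\nu$ jumps and values in $\ol\Delta$. It is compact under locally uniform convergence. Put $z_j=\rho e^{2\pi ij/m}$ for $j=1,\dots,m$.

\medskip\noindent{\bf Claim 6:} For small $\rho>0$, no member of $\mathcal F$ agrees with $R$ at all the points $z_j$.
\medskip

Fix such a $\rho$. Obtain $D_\e$ from $\Delta$ by removing $m$ closed triangles of diameter $\e$, one around each point $R(z_j)$. Then $n=3m+3$ and $r=3m$. Let $\Omega_\e=R^{-1}(D_\e)$. Step mappings are preserved by conformal changes of variable between domains bounded by Jordan curves, so we may work with $\Omega_\e$ in place of its circle domain.

Suppose that, along a sequence $\e\to0$, there are univalent step mappings $f_\e$ of $\Omega_\e$ onto $D_\e$ which match the boundary components as $R$ does and have at most $\nu$ jumps on $\partial U$. The harmonic measure of the holes tends to zero locally uniformly away from the $z_j$. So a subsequence converges there to some $f_0\in\mathcal F$. The image under $f_\e$ of a fixed small circle about $z_j$ surrounds $R(z_j)$. Hence $R(z_j)$ lies in the convex hull of the image of that circle under $f_0$. Shrinking the circle gives $f_0(z_j)=R(z_j)$, contrary to Claim 6.

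For small $\e$, therefore, at least $\nu+1$ jumps are needed on $\partial U$. Each hole needs at least three. The total is at least
$$3m+\nu+1=n+\frac{r-9}{6}.$$

\begin{proof}[Proof of Claim 6]
Suppose that $f_\rho\in\mathcal F$ agrees with $R$ at these points for a sequence $\rho\to0$. We may assume that $f_\rho\to f_0\in\mathcal F$. The Fourier coefficients $\gamma_k$ of the boundary values of $f_\rho-R$ are uniformly bounded. Vanishing at the $z_j$ gives
$$\sum_{k\equiv l\ (\mathrm{mod}\ m)}\gamma_k\rho^{|k|}=0.$$
If $|l|\le\nu-1$, every other $k$ in this sum has $|k|>|l|$, so $\gamma_l=O(\rho)$. Thus $f_0$ and $R$ have the same Fourier coefficients for $|l|\le\nu-1$.

In particular $f_0$ is not constant, and its coefficients of index $-1,\dots,-(\nu-1)$ vanish. If its boundary function has jumps $e_k$ at the points $\zeta_k$, integration by parts gives
$$\sum_ke_k\zeta_k^{\,l}=0\qquad(l=0,\dots,\nu-1).$$
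There are at most $\nu$ distinct points $\zeta_k$, so this Vandermonde system forces every $e_k$ to vanish. Then $f_0$ is constant, a contradiction.
\end{proof}

\end{document}
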